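\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\assume}[1]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\par\medskip}

\title{Self-normalized block sampling:\\ data-dependent block sizes and almost sure consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

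\begin{document}
\maketitle

\begin{abstract}
Self-normalized block sampling yields confidence intervals for the mean of a stationary time series under short or long memory and light or heavy tails. Bai, Taqqu and Zhang proved that it is consistent in probability when the block size is fixed in advance. We prove consistency simultaneously over all block sizes, so that the block size may be any function of the data that tends to infinity and is $o(n)$. This holds under Gaussian subordination when their correlation condition is met for all such deterministic block sizes, and under strong mixing with no rate. We also determine how large the blocks may be for almost sure consistency. For a square integrable function of Hermite rank $m$ of a Gaussian FARIMA series with memory parameter $d$, block sizes up to $n/K_n$, with $K_n\uparrow\infty$, are allowed if and only if $K_n^\theta/\log\log n\to\infty$. Here $\theta=1-2d$ if $m(1-2d)<1$, and $\theta=1$ otherwise.
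\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that $X_1,\ldots,X_n$ are observed from a stationary process and that a confidence interval is wanted for its mean $\mu$. The sample average typically satisfies
\[
n^{1-H}\ell(n)^{-1}(\bar X_n-\mu)\overset{d}{\to}Y(1),
\]
where $0<H<1$ and $\ell$ is slowly varying. In the classical case $H=1/2$ and $Y$ is a Brownian motion. Heavy tails lead to stable processes, and long-range dependence leads to Hermite processes \citep{DM,Taqqu}. None of $H$, $\ell$ and $Y$ is known in practice. The random normalizer of \citet{Lobato} and \citet{Shao} removes $H$ and $\ell$, and block sampling \citep{PR,HJL} estimates the distribution that remains.

\citet{BTZ}, referred to below as BTZ, proved that this self-normalized block sampling (SNBS) is consistent in probability. Their main theorem concerns functions of a Gaussian process and requires a condition, A3, on the canonical correlations between blocks. A second theorem covers strong mixing processes. For long-memory Gaussian models, \citet{BW} verified A3 under a power restriction on the block size, and \citet{BT} verified it for every block size of order $o(n)$.

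In these results the block size is deterministic, whereas in applications it is chosen after looking at the data. Data-dependent block sizes were justified by \citet{PRW} for independent observations and under a polynomial mixing rate. Under long memory, \citet{ZLN} studied a specific rule for choosing the blocks in variance estimation. Concerning almost sure convergence, \citet{PR} gave a sufficient condition for independent data, which amounts to a block size $o(n/\log n)$ together with a condition on the centering.

The aim of this paper is to strengthen the conclusions of BTZ in both respects, and to find the exact limits of doing so.
\begin{enumerate}
\item Under Gaussian subordination, SNBS is consistent uniformly over a range of block sizes if a series condition holds (Theorem \ref{thm:gauss}). For a single block size this condition follows from A3. If A3 holds for every admissible deterministic sequence, then every admissible data-dependent block size is valid (Corollary \ref{cor:gauss}). Uniformity is not a formal consequence of consistency along each sequence (Example \ref{ex:gauss}).
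\item Under strong mixing the same is true with no mixing rate. For block sizes up to $n/(\log n)^\delta$, with any $\delta>0$, the convergence is almost sure if and only if the error from centering at $\bar X_n$ vanishes almost surely (Theorem \ref{thm:mix}). The factor $(\log n)^\delta$ cannot be replaced by any factor $(\log n)^{o(1)}$ (Example \ref{ex:mix}).
\item For all square integrable functions of a Gaussian series of FARIMA type, we give a necessary and sufficient condition on the block size for almost sure consistency (Theorem \ref{thm:exact}).
\end{enumerate}
We also show that the limit distribution is always continuous. BTZ assume this in order to obtain convergence that is uniform in the argument.

Section \ref{sec:method} recalls the method, Section \ref{sec:theory} develops the asymptotic theory, and Section \ref{sec:example} treats specific models.

\section{Self-Normalized Block Sampling}\label{sec:method}

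Let $(X_i)_{i\in\mathbb Z}$ be stationary with mean $\mu$, and put $S_n=\sum_{i=1}^n(X_i-\mu)$. The normalizer of the block $X_{i+1},\ldots,X_{i+b}$ is
\[
D_{i,b}=\Big\{\frac1b\sum_{k=1}^b\Big(S_{i+k}-S_i-\frac kb(S_{i+b}-S_i)\Big)^2\Big\}^{1/2},
\]
which does not involve $\mu$. The distribution function of $T_n^*=S_n/D_{0,n}$ is estimated by
\[
\widehat F_{n,b}(x)=\frac1{n-b+1}\sum_{i=0}^{n-b}\I\{T_{i,b}\le x\},\qquad
T_{i,b}=\frac{X_{i+1}+\cdots+X_{i+b}-b\bar X_n}{D_{i,b}}.
\]
A ratio with zero denominator is read as $+\infty$, $-\infty$ or $0$, according to the sign of its numerator. If $q_\alpha$ is the $\alpha$-quantile of $\widehat F_{n,b}$, the confidence interval for $\mu$ of nominal level $1-\alpha$ is
\begin{equation}\label{eq:CI}
(-\infty,\ \bar X_n-q_\alpha D_{0,n}/n].
\end{equation}

To describe the limit, let $a_n=n^H\ell(n)$ and define, for a c\`adl\`ag function $y$ on $[0,1]$,
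\[
Y_{i,L}(t)=\frac{S_{i+\fl{Lt}}-S_i}{a_L},\qquad
D_t(y)=\Big\{\frac1t\int_0^t\Big(y(s)-\frac st\,y(t)\Big)^2ds\Big\}^{1/2}.
\]
When $Y_{0,n}$ converges weakly to a process $Y$, the statistic $T_n^*$ converges in distribution to $T=Y(1)/D$, where $D=D_1(Y)$. Let $F$ be the distribution function of $T$.

Throughout the paper, $b_n\le B_n$ are deterministic, $b_n$ is an integer, $b_n\to\infty$ and $K_n:=n/B_n\to\infty$. We study
\[
\Delta_{n,b}=\sup_x|\widehat F_{n,b}(x)-F(x)|,\qquad \Delta_n=\max_{b_n\le b\le B_n}\Delta_{n,b}.
\]
The error caused by centering the blocks at $\bar X_n$ instead of $\mu$ is $u_{n,b}=b(\bar X_n-\mu)/a_b$. Almost sure results will involve the \emph{centering condition}
\begin{equation}\label{eq:center}
u_{n,\fl{B_n}}\to0\quad\text{a.s.}
\end{equation}

\section{Asymptotic Theory}\label{sec:theory}

We give $D[0,1]$ the $M_2$ topology, metrized by the Hausdorff distance between completed graphs. This distance is at most the uniform distance. If $y_k\to y$, then the $y_k$ are uniformly bounded, and $y_k(t_k)\to y(t)$ whenever $t_k\to t$ and $y$ is continuous at $t$. We keep the labels of BTZ for their assumptions. The following one is in force throughout this section.

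\assume{\textbf{A2.} $Y_{0,n}\Rightarrow Y$ in $D[0,1]$, where $0<H<1$, $\ell$ is slowly varying, and $Y$ is $H$-self-similar with stationary increments. As in BTZ, $Y$ is nondegenerate: $D>0$ a.s.}

\begin{lemma}\label{lem:cont}
The distribution function $F$ is continuous.
\end{lemma}

\begin{proof}
\emph{Step 1.} We recall why $P(Y(1)=0)=0$; see \citet{OV}. The events $N_t=\{Y(t)=0\}$ and $\{Y(1)=Y(h)\}$, for $t>0$ and $h<1$, all have the same probability $p$. As $h\downarrow0$, $Y(h)\to0$ in probability, so $P(Y(1)=Y(h)\ne0)\to0$ and $P(N_1\cap N_h)\to p$. By scaling, $P(N_t\triangle N_h)\to0$ for each $t$. Hence $N_t=N_1$ a.s., so $Y\equiv0$ a.s.\ on $N_1$, and $p=0$. Since $H<1$, it follows that
\begin{equation}\label{eq:rough}
|Y(1)-Y(1-h)|/h\overset{d}{=}h^{H-1}|Y(1)|\to\infty\quad\text{in probability as }h\downarrow0.
\end{equation}

\emph{Step 2.} Fix $x$. Let $U_t=t^{-1}\int_0^tY(s)^2ds$ and $V_t=t^{-2}\int_0^tsY(s)ds$, which are locally Lipschitz on $(0,1]$. If $Y(t)/D_t(Y)=x$, then $Y(t)$ is a root of
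\[
q_t(y)=y^2-x^2(U_t-2V_ty+y^2/3).
\]
Let $E_t$ be either the event that $Y(t)$ is a root with $q_t'(Y(t))\neq0$, or the event that it is a root with $q_t'(Y(t))=0$. It suffices to show that $P(E_1)=0$ in both cases. The indicator of $E_t$ is a measurable stationary process in $\log t$, hence continuous in $L^1$. Thus $P(E_1\cap E_{1-h})\to P(E_1)$. By \eqref{eq:rough}, it is enough to check that $Y(1)-Y(1-h)=O(h)$ on $E_1\cap E_{1-h}$, with a random constant.

In the first case, $q_1(Y(1-h))=(q_1-q_{1-h})(Y(1-h))=O(h)$, and $Y(1-h)$ tends a.s.\ to the simple root $Y(1)$ of $q_1$. This gives the bound. In the second case, $(1-x^2/3)Y(t)=-x^2V_t$ on $E_t$, which gives the bound unless $x^2=3$. If $x^2=3$, then $E_1$ forces $V_1=0$ and then $U_1=0$, a null event.
\end{proof}

We next reduce all block sizes in $[L/2,L]$ to finitely many averages. Call a Lipschitz function $g:D[0,1]\to[0,1]$ a \emph{test function}, and set
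\[
R_g(n,L)=\frac1n\sum_{i=0}^{n-1}g(Y_{i,L})-\E g(Y_{0,L}).
\]

\begin{lemma}\label{lem:bracket}
Let $x,v\in\mathbb R$ and $\eps>0$. There are a finite set $\G$ of test functions and a number $M$ such that, for all integers $M\le b\le n/M$ and $b\le L\le2b$,
\begin{align*}
u_{n,b}\ge v\quad&\Longrightarrow\quad 1-\widehat F_{n,b}(x)\le P(T-v/D\ge x)+\eps+\max_{g\in\G}R_g(n,L),\\
u_{n,b}\le v\quad&\Longrightarrow\quad \widehat F_{n,b}(x)\le P(T-v/D\le x)+\eps+\max_{g\in\G}R_g(n,L).
\end{align*}
\end{lemma}

\begin{proof}
By symmetry we prove only the first implication. For $t\in[1/2,1]$ and $k\ge1$, consider all step functions $Y_{0,L}$, formed from arbitrary data with $L\ge k$, for which $(S_b-va_b)/D_{0,b}\ge x$ for some $b\in[L/2,L]$ with $|b/L-t|<1/k$. Let $C_{t,k}$ be the closure of this set. It decreases with $k$.

Suppose that $y\in\bigcap_kC_{t,k}$ is continuous at $t$ and that $D_t(y)>0$. Along an approximating sequence we have $a_b/a_L\to t^H$ and $S_b/a_L\to y(t)$, and bounded convergence gives $D_{0,b}/a_L\to D_t(y)$. So $(y(t)-vt^H)/D_t(y)\ge x$. Since $Y$ is a.s.\ continuous at $t$, self-similarity yields
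\[
\lim_kP(Y\in C_{t,k})\le P(T-v/D\ge x).
\]
Hence there are $k(t)$ and a test function $g_t$, equal to $1$ on $C_{t,k(t)}$, with $\E g_t(Y)<P(T-v/D\ge x)+\eps/2$. Cover $[1/2,1]$ by finitely many of the intervals $|s-t|<1/k(t)$, and let $\G$ consist of the corresponding $g_t$.

Given $b$ and $L$, choose $g\in\G$ whose interval contains $b/L$. If $u_{n,b}\ge v$, then $\I\{T_{i,b}>x\}\le g(Y_{i,L})$ for every $i$. The averages of $g(Y_{i,L})$ over $i\le n-b$ and over $i<n$ differ by at most $b/n$, and $\E g(Y_{0,L})\to\E g(Y)$. The claim follows for large $M$.
\end{proof}

A shift of the numerator is always visible in the limit. More precisely, there is $c_*>0$ such that for each $w\in(0,1]$,
\begin{equation}\label{eq:shift}
P(T-w/D\ge x)\le1-F(x)-c_*w\quad\text{for some }x.
\end{equation}
Indeed, if $M\ge1$ and $P(|T|\le M,\ D\le M)\ge1/2$, then $\int_{-2M}^MP(T-w/D<x<T)\,dx\ge w/(2M)$.

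\begin{proposition}\label{pro:reduce}
To each $n$ and each $b\in[b_n,B_n]$ assign an integer $L(n,b)\in[b,2b]$. Let $R_n(g)$ be the positive part of $\max_bR_g(n,L(n,b))$.
\begin{enumerate}
\item[(i)] If $R_n(g)\to0$ in probability for every test function $g$, then $\Delta_n\to0$ in probability.
\item[(ii)] If $R_n(g)\to0$ a.s.\ for every test function $g$, then $\Delta_n\to0$ a.s.\ if and only if \eqref{eq:center} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\eps>0$. By Lemma \ref{lem:cont}, finitely many points $x_r$ divide the line into intervals of $F$-measure at most $\eps$. Choose $\delta>0$ such that, for all $r$,
\[
P(T+\delta/D\ge x_r)\le1-F(x_r)+\eps,\qquad P(T-\delta/D\le x_r)\le F(x_r)+\eps.
\]
Lemma \ref{lem:bracket} with $v=\pm\delta$ gives a finite set $\G$ such that, for large $n$,
\[
\max_{b_n\le b\le B_n}|u_{n,b}|\le\delta\quad\Longrightarrow\quad\Delta_n\le3\eps+\max_{g\in\G}R_n(g).
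\]
The sequence $b/a_b$ is regularly varying with index $1-H>0$. So the maximum on the left is eventually at most $2|u_{n,\fl{B_n}}|$, and $u_{n,\fl{B_n}}=o(1)S_n/a_n\to0$ in probability. This proves (i) and the sufficiency in (ii).

If $u_{n,\fl{B_n}}\ge w$ infinitely often, with $w\in(0,1]$, then Lemma \ref{lem:bracket} and \eqref{eq:shift} give $\limsup\Delta_n\ge c_*w$, outside a null set. Negative values are treated symmetrically. This proves the necessity.
\end{proof}

When checking (ii) we use the bound
\begin{equation}\label{eq:net}
|R_g(n,L)-R_g(N,L)|\le|n-N|/\max(n,N).
\end{equation}
Up to an error $\eps$, it leaves only $O(1/\eps)$ sample sizes to consider in each interval $(2^{k-1},2^k]$.

\begin{remark}[Data-dependent block sizes]\label{rem:data}
Suppose that $\Delta_n\to0$ in probability for all choices of $b_n$ and $B_n$. Let $\hat b$ be any random block size with $\hat b\to\infty$ and $\hat b/n\to0$ in probability. One can choose $b_n,B_n$ with $P(b_n\le\hat b\le B_n)\to1$, so $\Delta_{n,\hat b}\to0$ in probability. By Lemma \ref{lem:cont}, $F(q_\alpha)\to\alpha$ in probability and $F(T_n^*)$ is asymptotically uniform. Thus the coverage probability of \eqref{eq:CI} with block size $\hat b$ tends to $1-\alpha$.
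\end{remark}

\subsection{Results in the Gaussian subordination case}

Let $(\mathbf Z_i)$ be a centered stationary Gaussian process in $\mathbb R^J$. Let $\rho_{k,b}$ be the canonical correlation between $(\mathbf Z_1,\ldots,\mathbf Z_b)$ and $(\mathbf Z_{k+1},\ldots,\mathbf Z_{k+b})$. Theorem 3.1 of BTZ gives $\widehat F_{n,b_n}(x)\to F(x)$ in probability under A2 and the following two assumptions.

\assume{\textbf{A1.} $X_i=G(\mathbf Z_i,\ldots,\mathbf Z_{i-l})$ for a fixed $l\ge0$ and a measurable $G$.\\[3pt]
\textbf{A3.} $\sum_{k=0}^n\rho_{k,b_n+l}=o(n)$.}

In the Hilbert space spanned by the Gaussian process, let $P_{i,b}$ be the orthogonal projection onto the span of the coordinates of $\mathbf Z_{i+1-l},\ldots,\mathbf Z_{i+b}$. Put
\[
\lambda(n,b)=\Big\|\frac1n\sum_{i=0}^{n-1}P_{i,b}\Big\|.
\]
Then $n\lambda(n,b)$ is nondecreasing in $n$ and $b$, and subadditive in $n$. It is also the norm of the block matrix $(P_{i,b}P_{j,b})_{i,j}$, whose entries have norms $\rho_{|i-j|,b+l}$. Hence
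\begin{equation}\label{eq:lamrho}
\lambda(n,b)\le\frac2n\sum_{k=0}^n\rho_{k,b+l}.
\end{equation}

We replace the variance bound of BTZ by an exponential one. The use of the Brascamp--Lieb inequality to decouple a stationary Gaussian process goes back to \citet{KLS}.

\begin{lemma}\label{lem:hoeff}
Under A1, $P(R_g(n,L)>\eps)\le\exp\{-2\eps^2/\lambda(n,L)\}$ for every test function $g$.
\end{lemma}

\begin{proof}
We use the following case of Theorem 1 of \citet{CDP}. If $W$ is a standard Gaussian vector and the $P_i$ are orthogonal projections with $\|\sum P_i\|\le p$, then $\E\prod f_i(P_iW)\le\prod\|f_i(P_iW)\|_p$ for nonnegative $f_i$. Take $\lambda=\lambda(n,L)$, $p=n\lambda$ and $f_i=\exp\{s(g(Y_{i,L})-\E g(Y_{0,L}))/p\}$. Hoeffding's lemma gives $\E f_i^p\le e^{s^2/8}$. Therefore $\E\exp\{sR_g(n,L)/\lambda\}\le\exp\{s^2/(8\lambda)\}$. Apply Markov's inequality with $s=4\eps$.
\end{proof}

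For $c>0$ define
\[
\Psi_c(n;b,B)=\sum_{j\ge0:\ 2^{-j}B\ge b}\exp\big\{-c/\lambda(n,\fl{2^{-j}B})\big\}.
\]
Let $b_k^-$ be the minimum of $b_n$, and $B_k^+$ the maximum of $B_n$, over $2^{k-1}<n\le2^k$.

\begin{theorem}\label{thm:gauss}
Assume A1 and A2.
\begin{enumerate}
\item[(i)] If $\Psi_c(n;b_n,B_n)\to0$ for every $c>0$, then $\Delta_n\to0$ in probability.
\item[(ii)] If $\sum_k\Psi_c(2^k;b_k^-,B_k^+)<\infty$ for every $c>0$, then $\Delta_n\to0$ a.s.\ if and only if \eqref{eq:center} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $L(n,b)=\fl{2^{-j}B_n}$, where $j$ is the largest integer with $2^{-j}B_n\ge b$. Lemma \ref{lem:hoeff} gives $P(R_n(g)>\eps)\le\Psi_{2\eps^2}(n;b_n,B_n)$.

For (ii) and $2^{k-1}<n\le2^k$, define $L(n,b)$ in the same way with $B_k^+$ in place of $B_n$. Since $\lambda(n,L)\le2\lambda(2^k,L)$, Lemma \ref{lem:hoeff} and \eqref{eq:net} give
\[
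P\Big(\max_{2^{k-1}<n\le2^k}R_n(g)>2\eps\Big)\le C\eps^{-1}\Psi_{\eps^2}(2^k;b_k^-,B_k^+),
\]
which is summable. Proposition \ref{pro:reduce} now gives both parts.
\end{proof}

When $B_n=b_n$, the condition in (i) says that $\lambda(n,b_n)\to0$, which follows from A3 by \eqref{eq:lamrho}. So Theorem \ref{thm:gauss} contains the main theorem of BTZ.

\subsection{Further analysis of Assumption A3}

Assumption A3 contains no rate. If it holds for all admissible block sizes, however, a polynomial rate follows automatically.

\begin{proposition}\label{pro:rate}
(i) If A3 holds for every sequence $b_n\to\infty$ with $b_n=o(n)$, then there are $C,\kappa>0$ with
\begin{equation}\label{eq:rate}
\lambda(n,b)\le C(b/n)^\kappa\quad\text{for all }n,b.
\end{equation}
(ii) If $J=1$ and the spectral density satisfies $f(\omega)\asymp|\omega|^{\nu-1}$ on $[-\pi,\pi]$, with $0<\nu<1$, then \eqref{eq:rate} holds with $\kappa=\nu$.
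\end{proposition}

\begin{proof}
(i) The range of $\sum_{i=s}^{s+N-1}P_{i,b}$ lies in that of $P_{s,N+b}$. So this sum is at most $N\lambda(N,b)P_{s,N+b}$ in the operator order. Let $N\le n$, and add these inequalities over $-N<s<n$. There are fewer than $2n$ of them, and each $P_{i,b}$ with $0\le i<n$ occurs $N$ times. Therefore
\[
\lambda(n,b)\le2\lambda(N,b)\,\lambda(n,N+b).
\]
There is an integer $M$ such that $\lambda(N,b)\le1/4$ whenever $M\le b\le N/M$. Otherwise \eqref{eq:lamrho} would produce an admissible sequence violating A3. Taking $N=Mb$, we get $\lambda(n,b)\le\frac12\lambda(n,(M+1)b)$ for $M\le b\le n/M$. Iteration, together with $\lambda\le1$ and monotonicity in $b$, gives \eqref{eq:rate} with $\kappa=\log2/\log(M+1)$.

(ii) The number $n\lambda(n,b)$ is the supremum of $\|\sum v_i\|^2/\sum\|v_i\|^2$ over $v_i$ in the range of $P_{i,b}$. So it changes by a bounded factor when $f$ is replaced by a comparable density. We may therefore take the FARIMA$(0,d,0)$ model with $1-2d=\nu$. For this model, Theorem 3.1 of \citet{BT} states that $\rho_{k,b}\le c\{b/(k-b)\}^\nu$ for $k>b$. Insert this in \eqref{eq:lamrho}.
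\end{proof}

\begin{corollary}\label{cor:gauss}
Assume A1, A2 and \eqref{eq:rate}. Then $\Delta_n\to0$ in probability for all $b_n\to\infty$ and $B_n=o(n)$, so that Remark \ref{rem:data} applies. If $K_n^\kappa/\log\log n\to\infty$, then $\Delta_n\to0$ a.s.\ if and only if \eqref{eq:center} holds.
\end{corollary}

\begin{proof}
For $B\le n$, \eqref{eq:rate} gives $\Psi_c(n;1,B)\le\sum_{j\ge0}\exp\{-c'(2^jn/B)^\kappa\}\le C\exp\{-c'(n/B)^\kappa\}$. Apply Theorem \ref{thm:gauss}.
\end{proof}

No moment of $X_0$ beyond the first is needed here, so heavy tails are included.

\subsection{Strong mixing case}

Write $\F_j^k=\sigma(X_i:j\le i\le k)$. Let $\alpha(k)$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over $A\in\F_{-\infty}^0$ and $B\in\F_k^\infty$.

\assume{\textbf{B1.} $\alpha(k)\to0$ as $k\to\infty$.}

Without a mixing rate, the usual bounds for $R_g(n,L)$ cannot be summed over $L$. We show that the slow mixing can be confined to one exceptional set, which does not depend on the block size. The first step is an exhaustion argument of the kind used for Nikishin's factorization theorem.

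\begin{lemma}\label{lem:small}
Let $0<s\le\rho<1$ and $\alpha(m)\le\rho s/2$. There is an event $W\in\F_{-\infty}^\infty$ with $P(W)\le s$ such that
\[
P((A\cap B)\setminus W)\le\rho\{P(A)+P(B)\}
\]
for all $A\in\F_{-\infty}^0$ and $B\in\F_m^\infty$ with $P(A)+P(B)\le\rho$.
\end{lemma}

\begin{proof}
Call $w=P(A)+P(B)$ the weight of $(A,B)$, and call the pair violating if $w\le\rho$ and $P(A\cap B)>\rho w$. Take a maximal family of violating pairs whose first members are disjoint and whose second members are disjoint. It is countable. If its total weight exceeded $s$, a finite subfamily would have total weight $w\in(s,2\rho]$. Its unions $A$ and $B$ would satisfy
\[
\rho w<P(A\cap B)\le\alpha(m)+w^2/4\le\rho s/2+\rho w/2,
\]
which is impossible. So the unions $U$ and $V$ of all first and all second members satisfy $P(U)+P(V)\le s$. By maximality, no pair $(A\setminus U,B\setminus V)$ is violating. Take $W=U\cup V$.
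\end{proof}

\begin{proposition}\label{pro:mix}
Assume B1, and let $0<\eps<1$ and $p\ge1$. There are a constant $C$ and events $\Omega_n$, which a.s.\ occur for all large $n$, such that for all $n$, $L$ and all measurable $f:\mathbb R^L\to[0,1]$,
\[
P\Big(\Omega_n\cap\Big\{\frac1n\sum_{i=0}^{n-1}f_i>\E f_0+5\eps\Big\}\Big)\le C(L/n)^p,
\qquad f_i=f(X_{i+1},\ldots,X_{i+L}).
\]
\end{proposition}

\begin{proof}
Choose $q$, and then $\rho$, so that $8\cdot2^{-q}+84\rho\,2^q\le8^{-p}$. Take $0<s<\min(\rho,2^{-16}\eps)$, and take $m$ and $W$ as in Lemma \ref{lem:small}. Let $W_t$ be the indicator of $W$ shifted to time $t$.

\emph{Step 1: the exceptional set.} For an integer interval $I=[a,a+8^k)$ with $k\ge1$, put $\F_I=\F_{a+1}^{a+5|I|/4}$. Call $I$ \emph{bad} if
\[
\E\Big[\frac1{|I|}\sum_{t\in I}W_t\,\Big|\,\F_I\Big]>\frac1{32}.
\]
An $8$-adic integer $z$ defines a grid, whose intervals of level $k$ are those with $a\equiv z\pmod{8^k}$. Call $t$ \emph{covered} if it lies in a bad grid interval.

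Let $W_t^*$ be the supremum of the averages of $(W_i)$ over all intervals containing $t$. The maximal ergodic inequality in $L^2$ gives $\|W_t^*\|_2\le4\sqrt s$. The $\sigma$-fields of the grid intervals containing $t$ increase with the level. By Doob's inequality, $P(t\text{ is covered})\le32^2\cdot64s<\eps$.

Now draw $z$ from Haar measure, independently of $(X_i)$. The product of a mixing system and an ergodic rotation is ergodic, so the covered points have density less than $\eps$ a.s. By Fubini's theorem we can fix one $z$ for which this holds a.s. Let $\Omega_n$ be the event that at most $\eps n$ points of $[0,n)$ are covered. It depends on neither $f$ nor $L$.

\emph{Step 2: a recursion of Hoffmann-J{\o}rgensen type.} For a grid interval $I$, define
\[
M_I=\frac1{|I|}\sum_{i\in I}f_i\,\I\{i\text{ lies in no bad grid interval contained in }I\}.
\]
If $I$ is bad then $M_I=0$. Otherwise $M_I$ is the average of $M_J$ over the eight children $J$ of $I$. Put $x_I=M_I-\E f_0-\eps$. For $u>0$ let $p_k(u)=P(x_I>u)$, where $I$ has level $k$.

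The average of the $f_i$ over $I$ dominates $M_I$ and has variance at most $2|I|^{-1}\{L+\sum_{j\le|I|}\alpha(j)\}$. So there is $C_0\ge8m$, independent of $f$ and $L$, such that $P(x_I>0)\le\rho/2$ when $|I|\ge C_0L$. For such $I$, the variable $M_I$ is $\F_I$-measurable. Let $k_0$ be the first level with $8^{k_0}\ge C_0L$.

Let $I$ have level $k+1>k_0$, and let $J=[a,a+8^k)$ lie to the left of a nonadjacent child $J'$. Set $A=\{x_J>u/2\}$ and $B=\{x_{J'}>u/2\}$. For each of the $|I|/16$ integers $t\in[a+5|J|/4,\ a+7|J|/4)$, we have $A\in\F_{-\infty}^t$ and $B\in\F_{t+m}^\infty$. Lemma \ref{lem:small} gives
\[
\E[\I_{A\cap B}(1-W_t)]\le2\rho\,p_k(u/2).
\]
When $I$ is not bad, the average of $1-W_t$ over these $t$ has conditional expectation at least $1/2$ given $\F_I$. Hence
\[
P(A\cap B\cap\{I\text{ is not bad}\})\le4\rho\,p_k(u/2).
\]
If $x_I>u$, then $I$ is not bad, and either some child has $x_J>2u$ or two nonadjacent children have $x_J>u/2$. Otherwise the eight values would sum to at most $7u$. There are $21$ nonadjacent pairs, so
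\[
p_{k+1}(u)\le8p_k(2u)+84\rho\,p_k(u/2).
\]
Since $p_{k_0}(u)=0$ for $u\ge1$, the choice of $q$ and $\rho$ gives $\sup_uu^qp_k(u)\le8^{-p(k-k_0)}$.

\emph{Step 3.} Choose $k$ with $\eps n/8<8^k\le\eps n$. If $k<k_0$, then $L/n$ is bounded below and the claim is trivial. Otherwise, $[0,n)$ contains at most $8/\eps$ grid intervals of level $k$, and these miss at most $2\eps n$ of its points. If $\Omega_n$ occurs and $x_I\le\eps$ for all of them, then $n^{-1}\sum f_i\le\E f_0+5\eps$. So the probability in question is at most $(8/\eps)p_k(\eps)\le C(L/n)^p$.
\end{proof}

\begin{theorem}\label{thm:mix}
Assume B1 and A2. Then $\Delta_n\to0$ in probability for all $b_n\to\infty$ and $B_n=o(n)$. If $K_n\ge(\log n)^\delta$ for some $\delta>0$ and all large $n$, then $\Delta_n\to0$ a.s.\ if and only if \eqref{eq:center} holds.
\end{theorem}

\begin{proof}
Let $L(n,b)$ be the power of two in $[b,2b)$. Summing the bound of Proposition \ref{pro:mix} over these values gives $P(\Omega_n\cap\{R_n(g)>5\eps\})\le CK_n^{-p}$. So $R_n(g)\to0$ in probability. For the second part, sum over the powers of two $L\le2B_k^+$ and over the $O(1/\eps)$ sample sizes in $(2^{k-1},2^k]$ required by \eqref{eq:net}. The total is $O(k^{-\delta p})$, which is summable for $p>1/\delta$. So $R_n(g)\to0$ a.s. Apply Proposition \ref{pro:reduce}.
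\end{proof}

\begin{remark}
Proposition \ref{pro:mix} does not use A2 and applies to any statistic. For $L\le n^{1-\delta}$ and large $p$, its bound is summable over all $L$ and $n$.
\end{remark}

\subsection{Processes with a conditional limit theorem}

Larger blocks are allowed when the limit theorem holds conditionally on the past.

\assume{\textbf{C1.} $X_i$ is a fixed function of $(\ldots,\zeta_{i-1},\zeta_i)$ for a stationary ergodic sequence $(\zeta_i)$. With $\F_i=\sigma(\zeta_j:j\le i)$, one has $\E[g(Y_{0,L})\mid\F_0]\to\E g(Y)$ a.s.\ as $L\to\infty$, for every test function $g$.}

\begin{theorem}\label{thm:cond}
Assume C1 and A2.
\begin{enumerate}
\item[(i)] $\Delta_n\to0$ in probability. If $K_n/\log\log n\to\infty$, then $\Delta_n\to0$ a.s.\ if and only if \eqref{eq:center} holds.
\item[(ii)] Suppose that $Y$ is a Brownian motion, that $K_n$ is nondecreasing, and that $K_n/\log\log n\not\to\infty$. Then $\limsup_n\Delta_{n,\fl{B_n}}>0$ a.s.
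\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\xi_i=\sup_{L\ge M}|\E[g(Y_{i,L})\mid\F_i]-\E g(Y_{0,L})|$, with $M$ so large that $\E\xi_0<\eps/2$. By the ergodic theorem, $\Omega_n=\{\sum_{i=0}^{n-1}\xi_i\le\eps n/2\}$ a.s.\ occurs for all large $n$. Put $d_i=g(Y_{i,L})-\E[g(Y_{i,L})\mid\F_i]$. Along each residue class modulo $L$, these are martingale differences bounded by $1$. Azuma's bound for each class and Jensen's inequality give $\E\exp\{sL^{-1}\sum_{i=0}^{n-1}d_i\}\le\exp(s^2n/L)$ for $L\le n$. With $s=\eps/4$,
\[
P(\Omega_n\cap\{R_g(n,L)>\eps\})\le\exp\{-\eps^2n/(16L)\},\qquad M\le L\le n.
\]
Sum over powers of two and conclude as in the proof of Theorem \ref{thm:mix}.

(ii) There is $c>0$ with $\sum_k\exp(-cK_{2^k})=\infty$. Otherwise monotonicity would give $k\exp(-cK_{2^k})\to0$ for every $c>0$, and hence $K_n/\log\log n\to\infty$.

For large $h$, consider the open sets $O_\pm=\{y:\sup_t|y(t)\mp ht|<1\}$. By the Cameron--Martin formula, $P(Y\in O_\pm)>p:=\exp(-Ch^2)$, with $C$ independent of $h$. Call time $i$ \emph{good} if $P(Y_{i,L}\in O_\pm\mid\F_i)\ge p$ for both signs and all $L\ge M$. By C1 we may choose $M$ so that the times that are not good have density less than $1/10$ a.s.

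Let $n=2^k$, $b=\fl{B_n}$, $\eta=c/(5Ch^2)$ and $q=\lceil\eta n/b\rceil$. Starting at time $n/2$, wait for a good time $i$ and observe whether $Y_{i,2b}\in O_+$. Resume at time $i+2b$, and repeat with alternating signs. Stop after $2q$ trials, or earlier if the next trial would end after time $n$. Let $E_k\in\F_n$ be the event that all trials made succeed. For large $k$,
\[
P(E_k\mid\F_{n/2})\ge p^{2q}\ge\exp(-cK_n).
\]
By the conditional Borel--Cantelli lemma, $E_k$ occurs infinitely often a.s. The trials last $4qb\le5\eta n<n/4$ steps in total, and the waiting eventually takes less than $n/10$ steps. So for large $k$ all $2q$ trials are made.

A successful trial with sign $+$ contains $b$ blocks with $S_{i+b}-S_i\ge(h/2-2)a_{2b}$ and $D_{i,b}\le2a_{2b}$. If $\bar X_n\le\mu$, these blocks have $T_{i,b}\ge h/4-1$. If $\bar X_n>\mu$, use the trials with sign $-$ instead. In either case, on $E_k$ and for large $k$,
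\[
\Delta_{n,b}\ge\eta-P(|T|\ge h/4-1).
\]
Finally, $Y(1)$ is independent of $D$, and $D^2$ dominates a multiple of a $\chi_3^2$ variable by the Karhunen--Lo\`eve expansion of the Brownian bridge. So $\E T^2<\infty$, and the last probability is $o(h^{-2})=o(\eta)$. Take $h$ large.
\end{proof}

\section{Examples}\label{sec:example}

\subsection{Functions of a long-memory Gaussian series}

Let $(Z_i)$ be a standardized stationary Gaussian series with covariance $\gamma$ and spectral density $f$, and let $\F_i=\sigma(Z_j:j\le i)$. Suppose that for some $0<\nu<1$ and $c>0$,
\begin{equation}\label{eq:model}
\gamma(k)\sim ck^{-\nu},\qquad f(\omega)\asymp|\omega|^{\nu-1}\ \text{ on }[-\pi,\pi],\qquad\Var(\E[Z_k\mid\F_0])=O(k^{-\nu}).
\end{equation}
Causal invertible FARIMA$(p,d,q)$ series with $0<d<1/2$ satisfy \eqref{eq:model} with $\nu=1-2d$. Let $X_i=G(Z_i)$ have finite variance and Hermite rank $m$. That is, $G-\mu=\sum_{j\ge m}c_jH_j$ with $c_m\neq0$, where the $H_j$ are the Hermite polynomials.

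\begin{theorem}\label{thm:exact}
In this model A2 holds, and $\Delta_n\to0$ in probability. Suppose that $K_n$ is nondecreasing. Then $\Delta_n\to0$ a.s.\ if and only if
\begin{equation}\label{eq:exact}
\frac{K_n^\theta}{\log\log n}\to\infty,\qquad\text{where }\theta=\begin{cases}\nu&\text{if }m\nu<1,\\1&\text{if }m\nu\ge1.\end{cases}
\end{equation}
If \eqref{eq:exact} fails, then $\limsup_n\Delta_{n,\fl{B_n}}>0$ a.s.
\end{theorem}

\begin{proof}
Write $S_n=c_mQ_n+S_n'$, where $Q_n=\sum_{i=1}^nH_m(Z_i)$. We shall use dyadic chaining in the following form. Let $n=2^k$ and $s>1/p$. If $\|\sum_{i\in I}\xi_i\|_p\le M(|I|/n)^s$ for all intervals $I\subset[1,n]$, then
\begin{equation}\label{eq:chain}
\Big\|\max_{N\le n}\Big|\sum_{i=1}^N\xi_i\Big|\Big\|_p\le M\sum_{j\ge0}2^{j(1/p-s)}.
\end{equation}

\emph{Step 1: $m\nu>1$.} The Hermite expansion and \eqref{eq:model} give $\|\E[X_k-\mu\mid\F_0]\|_2=O(k^{-m\nu/2})$. Hence the Maxwell--Woodroofe condition $\sum n^{-3/2}\|\E[S_n\mid\F_0]\|_2<\infty$ holds. For an adapted stationary ergodic sequence, it has two consequences. First, for almost every past, the conditional law of $n^{-1/2}S_{\fl{n\cdot}}$ converges to that of a Brownian motion with variance $\sigma^2=\lim\Var(S_n)/n$ \citep[Section 2.2]{CM}. Second, $S_n=O((n\log\log n)^{1/2})$ a.s.\ \citep[Section 5]{Cuny}. Here $\sigma^2>0$ because $f$ is bounded below. Thus A2 and C1 hold, and \eqref{eq:exact} implies \eqref{eq:center}. Theorem \ref{thm:cond} gives the result.

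\emph{Step 2: $m\nu=1$.} Take $a_n=(n\log n)^{1/2}$. By Step 1, $S_n'=o(a_n)$ a.s. The finite-dimensional distributions of $Q_{\fl{n\cdot}}/a_n$ converge to those of a nondegenerate Brownian motion \citep[Theorem $1'$]{BM}. Tightness follows from $\|Q_N\|_4\le C(N\log n)^{1/2}$ for $N\le n$. So A2 holds.

To prove C1, let $\hat Z_i=\E[Z_i\mid\F_0]$, and obtain $\tilde Z$ from $Z$ by replacing the component $\hat Z$ with an independent copy. Then $(\tilde Z_i)_{i\ge1}$ has the law of $(Z_i)_{i\ge1}$ and is independent of $\F_0$. Also $\Cov(Z_i,\tilde Z_j)=\gamma(i-j)-e_{ij}$, where $|e_{ij}|\le C(ij)^{-\nu/2}\le C(i^{-\nu}+j^{-\nu})$. For an interval $I$ of $N$ positive integers,
\[
\Var\sum_{i\in I}\{H_m(Z_i)-H_m(\tilde Z_i)\}\le C\sum_{i,j\in I}\big(|e_{ij}||\gamma(i-j)|^{m-1}+|e_{ij}|^m\big)\le CN^{2-m\nu}=CN.
\]
Let $\tilde Q_N=\sum_{i=1}^NH_m(\tilde Z_i)$. Hypercontractivity and \eqref{eq:chain} with $p=4$ give $P(\max_{N\le n}|Q_N-\tilde Q_N|>\eps a_n)=O(k^{-2})$ for $n=2^k$. So $S_n-c_m\tilde Q_n=o(a_n)$ a.s., and C1 follows.

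For the centering we use the moment bound of \citet{Latala}, in the form of \citet[Theorem 1.3]{AW}. For an element of the $m$-th chaos with kernel $A$, it bounds the $L^p$ norm by $C_m(p^{1/2}\|A\|+p^{m/2}\max_{0<r<m}\|A\|_{(r)})$. Here $\|A\|$ is the Hilbert--Schmidt norm, and $\|A\|_{(r)}$ is the operator norm of $A$ viewed as a matrix with $r$ indices against $m-r$. For the kernel of $Q_N$, the Cauchy--Schwarz inequality gives
\[
\|A\|_{(r)}^2\le\sum_{|i|<N}|\gamma(i)|^r\sum_{|i|<N}|\gamma(i)|^{m-r}\le CN.
\]
Thus $\|Q_N\|_p\le C(pN\log n)^{1/2}$ for $N\le n=2^k$ and $p=2\log k$. By \eqref{eq:chain}, Markov's inequality and the Borel--Cantelli lemma, $S_n=O(a_n(\log\log n)^{1/2})$ a.s. Therefore
\[
u_{n,\fl{B_n}}^2=O\Big(\frac{\log\log n}{K_n}\cdot\frac{\log n}{\log B_n}\Big)\quad\text{a.s.}
\]
This tends to zero under \eqref{eq:exact}, as one sees by separating the cases $B_n\ge\sqrt n$ and $B_n<\sqrt n$. Theorem \ref{thm:cond} applies again.

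\emph{Step 3: $m\nu<1$, sufficiency.} Now A2 holds with $a_n=n^H$, $H=1-m\nu/2$, and a Hermite process as limit \citep{DM,Taqqu}. We have $\|S_N'\|_2\le CN^{H'}$ for some $H'\in(1/2,H)$. So \eqref{eq:chain} with $p=2$ gives $S_n'=o(n^H)$ a.s. Hypercontractivity gives $\|Q_N\|_p\le Cp^{m/2}N^H$. Using $p=2\log k$ as above, we find $Q_n=O(n^H(\log\log n)^{m/2})$ a.s. Hence
\[
u_{n,\fl{B_n}}=O\big((K_n^{-\nu}\log\log n)^{m/2}\big)\quad\text{a.s.}
\]
Proposition \ref{pro:rate}(ii) and Corollary \ref{cor:gauss} give convergence in probability and the sufficiency of \eqref{eq:exact}.

\emph{Step 4: $m\nu<1$, necessity.} Changing the sign of $G$ if necessary, assume $c_m>0$. If \eqref{eq:exact} fails, there are $C_0$ and infinitely many $k$ with $K_{2^k}^\nu\le C_0\log k$. Fix $h>0$ with $c_*c_mh^m\ge16$, where $c_*$ is as in \eqref{eq:shift}. Let $\eta\in(0,1)$ be small enough that $w:=c_mh^m\eta/4\le1$. It will be reduced further below.

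For $n=2^j$ write $b=\fl{B_n}$ and $s_j=hb^{-\nu/2}$. Let $P_j$ be the law of the Gaussian series after $s_j$ is added to $Z_i$ for $n-\fl{\eta n}<i\le n$. By the Cameron--Martin formula, $dP_j/dP=\exp(\xi_j-\Var(\xi_j)/2)$ for jointly Gaussian variables $\xi_j$. Their covariances are the inner products, with weight $1/f$, of the Fourier transforms of the shifts, up to a constant. So for $j\le j'\le k$, with $k$ as above,
\begin{align*}
|\Cov(\xi_j,\xi_{j'})|&\le Cs_js_{j'}\int_0^\pi\min(\eta2^j,\omega^{-1})\,\omega^{-1}\omega^{1-\nu}d\omega\\
&\le Ch^2\eta^\nu K_{2^k}^\nu2^{-\nu(j'-j)/2}\le\tfrac12\,2^{-\nu(j'-j)/2}\log k,
\end{align*}
once $\eta$ is small. Let $\Lambda_k$ be the average of $dP_j/dP$ over $k/2<j\le k$. Then $\E\Lambda_k^2$ is the average of $\exp\Cov(\xi_j,\xi_{j'})$. Pairs with $|j-j'|\le k^{1/4}$ contribute $O(k^{-1/4})$, and for all other pairs the covariance is uniformly $o(1)$. Hence $\E|\Lambda_k-1|\to0$ along these $k$.

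Take $x$ from \eqref{eq:shift}, and take $\G$ from Lemma \ref{lem:bracket} with $v=w$ and $\eps=\eta$. Define
\[
E_j=\Big\{c_mb^{m\nu/2}Q_n/n\ge2w,\quad\max_{g\in\G}R_g(n,b)\le2\eta\Big\}.
\]
Expand $H_m(z+s_j)=\sum_r\binom mrs_j^{m-r}H_r(z)$. Under $P_j$, the term $r=0$ contributes $4w+o(1)$ to $c_mb^{m\nu/2}Q_n/n$, and each term $r\ge1$ contributes $O_P((b/n)^{r\nu/2})$. The shift changes $R_g(n,b)$ by at most $\eta+b/n$. Together with Lemma \ref{lem:hoeff}, this shows that $P_j(E_j)\to1$. Along our sequence of $k$,
\[
P\Big(\bigcup_{j>k/2}E_j\Big)\ge\min_{k/2<j\le k}P_j(E_j)-\E|\Lambda_k-1|\to1.
\]
So $E_j$ occurs infinitely often a.s. Since $S_n'=o(n^H)$ a.s., we have $u_{n,b}\ge w$ on $E_j$ for large $j$. Lemma \ref{lem:bracket} and \eqref{eq:shift} then give $\Delta_{n,b}\ge c_*w-3\eta\ge\eta$.
\end{proof}

For instance, let $X_i=Z_i^2$ with $(Z_i)$ a FARIMA series. The condition is $B_n=o(n/\log\log n)$ when $d\le1/4$, and $B_n=o(n/(\log\log n)^{1/(1-2d)})$ when $d>1/4$. The exponent of $\log\log n$ jumps from $1$ to $2$ at $d=1/4$.

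\subsection{Other models}

The first example shows that the centering condition can be the binding one. The second shows that the method extends beyond Gaussian and mixing models.

\begin{example}
Let the $X_i$ be i.i.d.\ and symmetric about $\mu$, with $P(|X_0|>x)\sim cx^{-\alpha}$ and $1<\alpha<2$. Then A2 and C1 hold with $a_n=n^{1/\alpha}$. Take $K_n=(\log n)^\delta$. Condition \eqref{eq:center} reads $S_n=o(n^{1/\alpha}K_n^{1-1/\alpha})$ a.s. By the strong law of \citet{Feller}, it holds if and only if $\sum_nP(|X_0|>n^{1/\alpha}K_n^{1-1/\alpha})<\infty$. So $\Delta_n\to0$ a.s.\ if and only if $\delta>1/(\alpha-1)$.
\end{example}

\begin{example}
Let $X_i=\mu+\sum_{j\ge0}\psi_je_{i-j}$, where $\psi_j\sim j^{d-1}$, $0<d<1/2$, and the $e_j$ are i.i.d.\ with mean $0$ and variance $1$. Then A2 holds with $a_n=n^{d+1/2}$ and a fractional Brownian motion as limit. For $k\ge2L$, delete from $Y_{k,L}$ the innovations with index at most $L$. The result is independent of $Y_{0,L}$, and its expected uniform distance from $Y_{k,L}$ is at most $CLk^{d-1/2}/a_L=C(L/k)^{1/2-d}$. Test functions are Lipschitz, so $\Var R_g(n,L)\le C(L/n)^{1/2-d}$. Sum over powers of two and apply Proposition \ref{pro:reduce}(i). It follows that Remark \ref{rem:data} applies to this model too.
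\end{example}

The last two examples show the limits of Theorems \ref{thm:gauss} and \ref{thm:mix}. Both use the following observation. Consider a sequence of finite families of independent events $E_j$ with $\sum_jP(E_j)\to\infty$, and events $A_j$ with $\max_jP(A_j^c\mid E_j)\to0$. Then
\begin{equation}\label{eq:count}
P\Big(\bigcup_jA_j\Big)\to1.
\end{equation}
Indeed, the number of $E_j$ that occur is $(1+o_P(1))\sum P(E_j)$, while the number of $E_j\setminus A_j$ that occur is $o_P(\sum P(E_j))$. Below, $(e_t)$ is an i.i.d.\ standard normal sequence, independent of everything else.

\begin{example}\label{ex:gauss}
\emph{There is a Gaussian series satisfying A1 and A2, and there are $b_n\le B_n$, such that every deterministic sequence between $b_n$ and $B_n$ satisfies A3, but $\Delta_n$ does not tend to zero in probability.}

Let the $\zeta_p$ be independent copies of $\zeta(u)=\beta(u+1)-\beta(u)$, where $\beta$ is a complex Brownian motion. Put $\pi_s=P(\sup_{0\le u\le s}|\zeta(u)-s^2|\le1)>0$. Starting from $n_0=4$, let $\mathcal P_s$ be a set of $\lceil s/\pi_s\rceil$ powers of two larger than $n_{s-1}$, and put $N_s=\max\mathcal P_s$ and $n_s=sN_s$. Define
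\[
X_t=e_t+\sum_{s\ge1}s^{-1}\sum_{p\in\mathcal P_s}V_t^p,\qquad
V_t^p=p^{-1/2}\,\mathrm{Re}\big(e^{2\pi\mathrm it/p}\zeta_p(t/N_s)\big).
\]
Each $V^p$ is stationary, Gaussian and $N_s$-dependent. Write $p^{1/2}\sum_{t=1}^kV_t^p$ as the real part of a Wiener integral. The integrand is bounded by $\min(k,p)$. Since $p$ divides $N_s$, it vanishes outside a set of bounded measure. So $\Var(\sum_{t=1}^kV_t^p)\le C\min(k,p)^2/p$. It follows that $\sum_{t=1}^k(X_t-e_t)$ has variance $o(k)$, and A2 holds with a Brownian limit.

For $n_s\le n<n_{s+1}$ take $b_n=\min\mathcal P_s$ and $B_n=N_s$. The stages after $s$ have total variance $O(1/n_s)$, and the covariance matrices of $X$ dominate the identity. Hence $\rho_{k,N_s}=O(N_s/n_s)=O(1/s)$ for $k\ge2N_s$. So A3 holds for $B_n$, and therefore for all smaller block sizes.

For $p\in\mathcal P_s$ let $E_p=\{\sup_{0\le u\le s}|\zeta_p(u)-s^2|\le1\}$. On $E_p$,
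\[
s^{-1}V_t^p=sp^{-1/2}\cos(2\pi t/p)+O(p^{-1/2}),\qquad 1\le t\le n_s.
\]
Over a block of length $p$, the cosine term has sum zero and normalizer at least $cs\sqrt p$. The other components of $X$ are independent of $E_p$. They contribute $O_P(\sqrt p)$ to the block sum, to the normalizer and to $p\bar X_{n_s}$. So, given $E_p$, we have $T_{i,p}=O_P(1/s)$ uniformly in $i$ and $p$. Thus $P(\Delta_{n_s,p}<1/4\mid E_p)\to0$ uniformly, and \eqref{eq:count} gives $P(\Delta_{n_s}\ge1/4)\to1$.
\end{example}

\begin{example}\label{ex:mix}
\emph{Let $K_n^0=(\log n)^{o(1)}$. There are a series satisfying B1 and A2 and block sizes $B_n$ with $K_n\ge K_n^0$ for large $n$, such that \eqref{eq:center} holds but $\limsup_n\Delta_{n,\fl{B_n}}>0$ a.s.}

\emph{Construction.} Let $n_j=2^{j^2}$, for large $j$ only. Choose powers of two $r_j=j^{o(1)}$ with $r_j\ge\max(K_{n_j}^0,\log^3j)$, and $C_j\to\infty$ with $(2r_j)^{C_j}=j^{o(1)}$. Put $\beta_j=n_j/r_j$. A \emph{cluster} of layer $j$ is a set $\{t,t+\beta_j,\ldots,t+(r-1)\beta_j\}$, with $t\in\mathbb Z$ and $r\in\{1,2,4,\ldots,2r_j\}$. Each cluster occurs an independent Poisson number of times, with mean $w=(jn_j)^{-1}(2r_j/r)^{C_j}$. Let $N_{j,t}$ count the clusters of layer $j$ that contain $t$, so that $\E N_{j,t}=j^{-1+o(1)}/n_j$. Define recursively
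\[
v_j=1+\sum_{i<j}h_i\E N_{i,0},\qquad h_j=v_j\beta_j\log j,\qquad\text{and set}\quad X_t=e_t\Big(1+\sum_jh_jN_{j,t}\Big)^{1/2}.
\]
Then $v_{j+1}/v_j\to1$, $\E|X_0|<\infty$ and $\mu=0$.

\emph{Mixing.} Fix a layer $j$. For a cluster $c$, let $c^-=c\cap(-\infty,0]$ and $c^+=c\setminus c^-$. Let $\mathcal H^\pm\subset L^2(w)$ consist of the functions of $c^\pm$ that vanish when $c^\pm$ is empty. By the Wiener--It\^o decomposition for Poisson processes \citep[Chapter 18]{LP}, the square integrable functions of the past pieces form the Fock space over $\mathcal H^-$, and likewise for the future. So the maximal correlation between the past and the future of the layer is at most the cosine of the angle between $\mathcal H^-$ and $\mathcal H^+$.

Among the clusters with a given nonempty $c^-$, those with $|c^+|\ge|c^-|$ carry at most a fraction $2^{-C_j}$ of the weight, since halving such a cluster preserves $c^-$. The same holds with past and future exchanged. Splitting an inner product according to which piece is longer, we see that the cosine is at most $2\cdot2^{-C_j/2}$. The maximal correlation of a family of independent pairs is the supremum of the individual ones \citep[Theorem 6.1]{Bradley}. Each layer is finitely dependent and $C_j\to\infty$, so B1 holds.

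\emph{Limit and centering.} We can write $S_n=B(V_n)$, where $V_n=\sum_{t=1}^n(1+\sum_ih_iN_{i,t})$ and $B$ is a Brownian motion independent of the layers. Let $n_j\le n<n_{j+1}$. The constant term and the layers $i<j$ contribute to $V_n$ a variable with mean $nv_j$. Its variance is at most $2nn_{j-1}v_j^2\log j$, because one cluster of layer $i$ contributes at most $2r_ih_i$. Layer $j$ contributes $o(nv_j)$ in mean. The higher layers meet $[1,n]$ with probability $o(n/n_{j+1})$. Hence $V_n/(nv_j)\to1$ in probability, and A2 holds with $a_n^2=nv_j$ and a Brownian limit.

Now take $n=n_j$. By the Borel--Cantelli lemma, the following hold a.s.\ for large $j$: the first contribution is at most $2n_jv_j$, at most one cluster of layer $j$ meets $[1,n_j]$, and no higher layer does. Thus $V_{n_j}=O(n_jv_j\log j)$ and $S_{n_j}=O((n_jv_j)^{1/2}\log j)$ a.s. Therefore $u_{n_j,\beta_j}=O(r_j^{-1/2}\log j)\to0$ a.s. Put $B_{n_j}=\beta_j$. For the other $n$, let $B_n\to\infty$ so slowly that $B_n\le\sqrt n$ and $B_n\bar X_n\to0$ a.s., which is possible because $\bar X_n\to0$ a.s. Then \eqref{eq:center} holds.

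\emph{Inconsistency.} Let $E_j$ be the event that exactly one cluster of layer $j$ meets $[1,n_j]$, and that it has $2r_j$ points and starts in $(-n_j,0]$. These events are independent, and $P(E_j)\sim1/j$. Given $E_j$, every block of length $\beta_j$ contains exactly one point of this cluster, where $X$ is of order $\sqrt{h_j}$. The partial sums of the rest of the block and the centering are $o_P(\sqrt{h_j})$. For a path with a single jump at $s$, the absolute value of the self-normalized sum is $\{(s^3+(1-s)^3)/3\}^{-1/2}\le\sqrt{12}$. So $P(|T_{i,\beta_j}|\ge4\mid E_j)\to0$ uniformly in $i$. With $c=P(|T|>4)/4>0$, this gives $P(\Delta_{n_j,\beta_j}<c\mid E_j)\to0$. Applying \eqref{eq:count} to the indices $k\le j\le k^2$ shows that $\Delta_{n_j,\beta_j}\ge c$ infinitely often a.s.
\end{example}

\end{document}
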